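\documentclass{amsart}
\usepackage{mathtools,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corx}[theoremx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\scl}{{\rm scl}}

\begin{document}
\title{The Sharp Gap for Cycles of a Generic Element in a Free Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a free product of finitely generated groups with $\chi(G)<0$, and let $w\in G$ be a long random word. With high probability, for every subgroup $H$, any family of $w$-cycles in $H\backslash G$ that covers its image twice has total degree at most $\chi(H)/\chi(G)$, and equality forces $H$ to have finite index. The factors may be non-orderable or have torsion. It follows that every finitely presented noncyclic subgroup of infinite index in a generic group of deficiency one has deficiency at least two.
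\end{abstract}
\maketitle

\section{Introduction}
Let $G=A_1*\cdots*A_n$, where $n\ge2$ and the $A_j$ are nontrivial and finitely generated. If a subgroup has Kurosh decomposition $H=F_r*H_1*\cdots*H_t$, put
$$\kappa(H)=r-1+\sum_{i=1}^t\left(1-\frac1{|H_i|}\right),$$
and put $\kappa(H)=\infty$ if the decomposition is infinite. Thus $\kappa=-\chi$, when infinite vertex groups are given Euler characteristic $0$. We assume $\kappa(G)>0$, which excludes only $\Z/2*\Z/2$.

Let $w=y_1\cdots y_L$ be a cyclically reduced word, with prefixes $p_i=y_1\cdots y_i$. A \emph{family of $w$-cycles} for $H$ is a finite set $O\subset H\backslash G$ with $Ow=O$, and $|O|$ is its \emph{degree}. The family \emph{visits} $x\in H\backslash G$ once for each $i\in\Z/L$ with $x\in Op_i$. Families $O_1,\dots,O_m$ for words $w_1,\dots,w_m$ are \emph{doubly covering} if they are not all empty and, taken together, they visit no point exactly once.

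The gap problem asks for a lower bound on $\kappa(H)/|O|$ over doubly covering families. Families that bound oriented surfaces are the subject of stable commutator length. There the gap $\scl\ge1/2$ was proved by Duncan--Howie \cite{DH} for locally indicable factors, and by Chen \cite{Chen} and Ivanov--Klyachko \cite{IK} for torsion-free factors. For arbitrary families in a free group, the $w$-cycles theorem of Helfer--Wise \cite{HW} and Louder--Wilton \cite{LW} gives $|O|\le\kappa(H)$ when $w$ is not a proper power and no edge is crossed exactly once. The best constant for a given $w$ is studied through Wilton's stable primitivity rank, which is at most $2\,\scl(w)$; see \cite{Wil,PS}. These results on arbitrary families use orderings, and Chen's order-free argument applies only to oriented surfaces.

\subsection{Main results}
We find the best constant for a generic element of any such $G$, and the subgroups that can attain it. Random words are defined in Section \ref{sec2}; the uniform model on cyclically reduced words of a free group is a special case. \emph{With high probability} means with probability tending to $1$ as $L\to\infty$, with $G$, its generators and $m$ fixed.

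\begin{theoremx}\label{main}
Let $w_1,\dots,w_m\in G$ be independent random cyclically reduced words of length $L$. With high probability, for every subgroup $H\le G$ and all doubly covering families $O_1,\dots,O_m\subset H\backslash G$,
$$|O_i|\le\frac{\kappa(H)}{\kappa(G)}\qquad(1\le i\le m),$$
and the inequalities are strict if $H$ has infinite index.
\end{theoremx}

Equality holds when $H$ has finite index and $O_i=H\backslash G$. The words are chosen before $H$, and there is no bound on the complexity of $H$ in terms of $L$. For a free product of two infinite groups we get the $w$-cycles inequality $|O|\le\kappa(H)$. For $\Z/2*\Z/3$ we get $|O|\le6\kappa(H)$.

\begin{corx}\label{indic}
Let $m\le\kappa(G)$ and $Q=G/\langle\!\langle w_1,\dots,w_m\rangle\!\rangle$. With high probability the factors embed in $Q$, and the following holds for every nontrivial finitely generated $K\le Q$ that meets each conjugate of each factor in a locally indicable group. The group $K$ maps onto $\Z$. It maps onto $\Z^2$ unless it is cyclic, conjugate into a factor, or of finite index.
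\end{corx}

\begin{corx}\label{defone}
Let $Q$ be a random group with $n\ge2$ generators and $n-1$ relators. With high probability, every finitely presented noncyclic subgroup of infinite index in $Q$ has deficiency at least $2$. In particular, whenever a finite index subgroup of $Q$ has the form $F_r\rtimes_\phi\Z$ with $r<\infty$, the monodromy $\phi$ is fully irreducible.
\end{corx}

The group in Corollary \ref{defone} is free-by-cyclic with positive asymptotic probability (Kielak--Kropholler--Wilkes \cite{KKW}).

A generic element of $F_n$ has primitivity rank $n$ (Puder \cite{Pud}). The work closest to ours is that of Ta Shma \cite{TS}, which counts cycles of generic words in free groups using bislim and alternating structures. It shows that generic presentations of deficiency at least one have nonpositive immersions, and that those of deficiency at least two have negative immersions. So when $G$ is free, we claim as new only the strict inequality and its consequences.

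We do not settle the gap problem for \emph{all} words over torsion-free factors. That problem is closely tied to Levin's conjecture on equations over groups (see \cite{ChK,CL}), and randomness is essential in Section \ref{sec5}.

\subsection{Contents of paper}
Section \ref{sec2} introduces random words. Section \ref{sec3} bounds the expected number of lifts of a short random path. Section \ref{sec4} reduces the comparison between cycles and short paths to an inequality for subspaces of $\C^L$, in which $H$ no longer appears. Section \ref{sec5} proves that inequality, and Section \ref{sec6} deduces the main results.

Section \ref{sec4} is a probabilistic version of the supermodularity and symmetry argument in Friedman's proof of the Hanna Neumann conjecture \cite{Fr}; see \cite{JZ} for an $\ell^2$ approach to that conjecture. Section \ref{sec5} uses the exposure process of Broder--Shamir \cite{BS} in a linear form, as in \cite{EPS}, and a count of zero patterns in the manner of Heintz \cite{He}. The deduction of Corollary \ref{indic} follows Wise \cite{Wise}.

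\section{Random words}\label{sec2}
Fix a finite generating set $S_j=S_j^{-1}$ of $A_j$ with $1\notin S_j$. Elements of $S=\bigsqcup S_j$ are \emph{letters}; note that $|S|\ge3$. Any of the infinite cyclic factors with $S_j=\{a,a^{-1}\}$ may be declared \emph{free}. Partition $S$ into \emph{directions}: a free factor gives the two directions $\{a\}$ and $\{a^{-1}\}$, and any other factor gives the single direction $S_j$. Let $N$ be the number of directions and $h(y)$ the direction of $y$.

A word $y_1\cdots y_\ell$ is \emph{reduced} if $h(y_{i+1})\ne h(y_i^{-1})$ for all $i$, and \emph{cyclically reduced} if this holds cyclically. Distinct reduced words represent distinct elements of $G$. Draw a reduced word by repeatedly choosing a uniform allowed direction and then a uniform letter in it. Its law is
$$\mu(y_1\cdots y_\ell)=N^{-1}(N-1)^{1-\ell}\prod_i|h(y_i)|^{-1},$$
which is invariant under inversion. A \emph{random cyclically reduced word} has law $\mu$ conditioned on being cyclically reduced. If $N=2$ we take $L$ even, and the condition is automatic. If $N\ge3$ the last letter only has to avoid two directions, so the condition has probability bounded below. Hence it suffices to estimate bad events under $\mu$.

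Given the past, a prescribed allowed letter has probability at least $1/(N|S|)$, and a prescribed pair of consecutive letters has probability at most $1/2$. Throughout, $C$ denotes a constant depending only on $G,S,m$, whose value may change. ``Bounded'' means at most $C$. We take $L$ large and set
$$\kappa=\kappa(G),\qquad R=\lceil(\log L)^2\rceil,\qquad k=2\lceil\sqrt{\log L}\rceil.$$
The \emph{position} $i\in\Z/L$ of a cyclic word lies between $y_i$ and $y_{i+1}$. From it one can \emph{read} $y_{i+1}y_{i+2}\cdots$ and $y_i^{-1}y_{i-1}^{-1}\cdots$, and these start in different directions.

\begin{lemma}\label{generic}
With high probability:
\begin{enumerate}
\item[(P1)] no word of length $R$ can be read from two of the $mL$ positions of $w_1,\dots,w_m$;
\item[(P2)] every reduced word of length $2k$ occurs in each $w_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose (P1) fails. Cut the two readings where either passes the end of a word, and where they cross if they run in opposite senses. This leaves a stretch of at least $R/10$ consecutive letters, each determined by a letter drawn earlier. So the probability of failure is at most $CL^22^{-R/20}$.

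For (P2), each block of $2k+2$ letters contains a given reduced word of length $2k$ with conditional probability at least $(N|S|)^{-2k-2}=L^{-o(1)}$. There are $L^{1-o(1)}$ disjoint blocks and $L^{o(1)}$ words.
\end{proof}

Let $D\subset H\backslash G$ be finite and nonempty. Define
\begin{align*}
\kappa(D)&=(n-1)|D|-\sum_j\ \sum_{\text{orbits }xA_j\text{ meeting }D}\frac1{|\mathrm{Stab}_{A_j}(x)|},\\
g(D)&=\sum_{|u|=2k}\mu(u)\,\#\{x:\text{the path from $x$ labeled $u$ lies in }D\}.
\end{align*}
The group $H$ is the fundamental group of a graph of groups whose vertices are the points of $H\backslash G$ and their $A_j$-orbits, each point being joined to its $n$ orbits. The number $\kappa(D)$ is $-\chi$ of the subgraph formed by the edges at $D$. Adding an edge incident to a subgraph does not decrease $-\chi$, and in this way we can reach a connected subgraph carrying $H$ whenever $\kappa(H)<\infty$. Hence
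\begin{equation}\label{mono}
\kappa(D)\le\kappa(H).
\end{equation}

\section{Counting short paths}\label{sec3}
Suppose each point of $D$ lies on a bi-infinite reduced path in $D$. For $x\in D$ and a direction $h$, define a weight $\omega_h(x)$ as follows. If $h=S_j$, let $m_j(x)=\#\{a\in A_j:xa\in D\}$ and $\omega_h(x)=1-1/m_j(x)$. If $h=\{a\}$ comes from a free factor, let $\omega_h(x)$ be $1/2$ if $xa\in D$ and $0$ otherwise. Put $\kappa_x=-1+\sum_h\omega_h(x)$. Summing over each $A_j$-orbit gives
\begin{equation}\label{local}
\sum_{x\in D}\kappa_x\le\kappa(D).
\end{equation}
(For a free factor $\langle a\rangle$, a set of $r\ge1$ points spans at most $r-1$ edges in an infinite orbit, and at most $r$ in a finite one.)

At least two weights at $x$ are $\ge1/2$. So either $\kappa_x=0$, and we call $x$ \emph{thin}, or $\kappa_x\ge1/6$, and we call $x$ \emph{thick}. From a thin point exactly two letters lead into $D$, and they have different directions. In particular some letter leads out of $D$.

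\begin{lemma}\label{paths}
If $D$ contains no reduced path of length $R$ consisting of thin points, then $\kappa\, g(D)\le\kappa(D)$. The inequality is strict unless $D=H\backslash G$.
\end{lemma}
\begin{proof}
For $x\in H\backslash G$, let $f_t(x,h)$ be the probability that a random reduced path of length $t$ from $x$, starting in direction $h$, has all its points in $D$. Let $q_t(x)$ be the average of $f_t(x,h)f_t(x,h')$ over pairs $h\ne h'$. Both are nonincreasing in $t$. Counting paths by their midpoints gives $g(D)=\sum_xq_k(x)$. Put
$$Z=\sum_{x\text{ thick}}(1-q_k(x)).$$
By \eqref{local},
\begin{equation}\label{goal}
\kappa(D)-\kappa\,g(D)\ge\frac Z6-\sum_{x\in D}(\kappa-\kappa_x)q_k(x).
\end{equation}
We show that the last sum is at most $Z/12$.

\begin{claim}\label{thin}
For $t\ge k/2$ we have $\sum_{x\text{ thin}}\sum_hf_t(x,h)\le CZ$.
\end{claim}
\begin{proof}
Let $b$ be the number of thick points $x$ with a thin neighbor $xy$. Some letter $y'$ leads from $xy$ out of $D$. Either $yy'$ is reduced, or $y,y'$ lie in a direction $S_j$ with $|S_j|\ge2$ and $m_j(x)=m_j(xy)=2$. In the second case some letter leads from $x$ out of $D$. In both cases $1-q_k(x)\ge1/C$, so $b\le CZ$.

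A thin point is at some distance $r\le R$ from the thick points along reduced paths in $D$, and at most $|S|b$ thin points are at distance $r$. From such a point the first $r$ letters in any direction are forced, so $f_t\le2^{-\lfloor\min(r,t)/2\rfloor}$. The sum is therefore at most $Cb(1+R2^{-k/4})\le Cb$.
\end{proof}

Write $e_t(x)=\sum_{y\in S}(q_t(x)-q_t(xy))^2$.

\begin{claim}\label{energy}
There is $t\in[k/2,k)$ with $\sum_xe_t(x)\le CZ/k$.
\end{claim}
\begin{proof}
Let $P$ be the Markov kernel that moves $(x,h)$ to $(xy,h')$, with $y\in h$ and $h'\ne h(y^{-1})$ uniform. It is doubly stochastic, and $f_{t+1}=1_DPf_t$. Hence
$$\mathcal E_t\coloneqq\|f_t\|_2^2-\|f_{t+1}\|_2^2=\sum_{\xi,\xi'}P(\xi,\xi')(f_t(\xi')-f_{t+1}(\xi))^2.$$
Also $\|f_t-f_{t+1}\|_2^2\le\mathcal E_t$, since $0\le f_{t+1}\le f_t$. So
$$\sum_{\xi,\xi'} P(\xi,\xi')(f_t(\xi')-f_t(\xi))^2\le4\mathcal E_t.$$
If $N=2$, the two states over $x$ are matched with the two states over $xy$ by transitions of $P$. If $N\ge3$, any two states over one point have a common predecessor, and some transition goes from a state over $x$ to a state over $xy$. In both cases $\sum_xe_t(x)\le C\mathcal E_t$. Finally, by Claim \ref{thin},
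$$\sum_{k/2\le t<k}\mathcal E_t\le\sum_{x\text{ thick}}\sum_h(1-f_k(x,h)^2)+\sum_{x\text{ thin}}\sum_hf_{k/2}(x,h)\le CZ.\qedhere$$
\end{proof}

Fix this $t$. A \emph{defect} is either a set $X=D\cap xA_j\ne xA_j$ with $x\in D$ and $A_j$ not free, or a singleton $X=\{x\}\subset D$ together with a letter $a$ of a free factor such that $xa\notin D$. Each point lies in at most $N$ defects. The difference $\kappa-\kappa_x$ is the total shortfall of the weights at $x$ from their maximal values $1-1/|A_j|$ or $1/2$. Every shortfall belongs to a defect, and those of one defect add up to at most $1$. Thus the last sum in \eqref{goal} is at most $\sum_X\max_Xq_t$.

Let $0<\delta\le1/8$. The defects with $\max_Xq_t\le\delta$ contribute at most
$$N\Big(2\delta Z+\sqrt\delta\sum_{x\text{ thin}}\sqrt{q_t(x)}\Big)\le C\sqrt\delta\,Z,$$
by Claim \ref{thin}. At most $C\delta^{-4}Z/k$ defects contain a point with $e_t\ge\delta^4$.

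In any remaining defect, follow letters from a point with $q_t>\delta$, inside $X$, until leaving $D$. This is possible because $S_j$ generates $A_j$. Along the way $q_t$ falls to $0$ in steps smaller than $\delta^2$, so at least $1/\delta-2$ points of $X$ have $\delta^2\le q_t\le\delta$. All neighbors of these points have $q_t>0$, so the points are thick. They contribute at least $1/(2\delta)$ to $Z$. Hence there are at most $2N\delta Z$ such defects.

The total is at most $C(\sqrt\delta+\delta^{-4}/k)Z$. Choosing $\delta$ small and then $L$ large makes this at most $Z/12$. So $\kappa(D)-\kappa\,g(D)\ge Z/12$.

Thick points exist by hypothesis. If $Z=0$, all neighbors of a thick point lie in $D$, and they are thick because $b\le CZ$. Then $D=H\backslash G$.
\end{proof}

\section{From cycles to subspaces}\label{sec4}
In this section and the next, $w=y_1\cdots y_L$ is one of the words, and it satisfies (P1) and (P2). Call the cosets in $G/\langle w\rangle$ \emph{lines}. The lines \emph{through} $\gamma\in G$ form the $L$-element set
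$$\Lambda_\gamma=\{\gamma p_i^{-1}\langle w\rangle:i\in\Z/L\}.$$
We identify $\Lambda_1$ with $\Z/L$. The set $\Lambda^j=A_j\Lambda_1$ is a free $A_j$-set. Its number of orbits $L_j$ is $L$ minus the number of letters of $w$ in $S_j$, so $\sum_jL_j=(n-1)L$.

For a reduced word $u$, the number $\nu(u)=|\Lambda_1\cap\Lambda_u|$ counts the positions from which $u$ can be read. Put
$$\Omega=\sum_{|u|=2k}\mu(u)\nu(u),\qquad s=\frac{\Omega-1}\kappa.$$
Since $\sum_{|u|=2k}\nu(u)=2L$, we have $s\ge L^{1-o(1)}$. For a set $B$ of lines, let $\mathcal K(B)$ be the space of finitely supported functions $B\to\C$ with sum zero.

We use von Neumann dimension in the following form. Let a countable group $A$ act on a standard probability space, preserving the measure, and let $\Lambda$ be a free $A$-set with finitely many orbits. For an equivariant random closed subspace $M\subset\ell^2(\Lambda)$ with orthogonal projection $P_M$, set
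$$\dim_AM=\sum_{\lambda\in A\backslash\Lambda}\E\langle P_M\delta_\lambda,\delta_\lambda\rangle.$$
This is the dimension of a Hilbert module over the crossed product von Neumann algebra. It is monotone and satisfies
\begin{gather}
\dim_A\overline{M+M'}+\dim_A(M\cap M')=\dim_AM+\dim_AM',\label{modular}\\
\dim_AM=\dim_A\ker F+\dim_A\overline{F(M)}\label{rank}
\end{gather}
for any uniformly bounded equivariant random operator $F$ from $M$ to another such space (see \cite[Chapter 1]{Luck} and \cite{Gab}).

\begin{definition}
A \emph{field} is a measurable map $\omega\mapsto W(\omega)$ from a standard probability space with a measure preserving $G$-action to the set of subspaces of $\mathcal K(\Lambda_1)$. Put $W_\gamma(\omega)=\gamma W(\gamma^{-1}\omega)$, and let $W^j\subset\ell^2(\Lambda^j)$ be the closed span of the $W_a$ with $a\in A_j$. The \emph{cost} and the \emph{profit} of $W$ are
\begin{align*}
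c(W)&=\sum_j\dim_{A_j}W^j-(n-1)\,\E\dim W,\\
\Phi(W)&=\sum_{|u|=2k}\mu(u)\,\E\dim(W\cap W_u)-s\,c(W).
\end{align*}
\end{definition}

If $W\subset\widetilde W$, applying \eqref{rank} to the summation map on $\bigoplus_a(\widetilde W_a\ominus W_a)$ gives
\begin{equation}\label{lip}
0\le\dim_{A_j}\widetilde W^j-\dim_{A_j}W^j\le\E(\dim\widetilde W-\dim W).
\end{equation}

\begin{lemma}\label{derand}
The supremum of $\Phi$ over all fields equals its supremum over constant fields.
\end{lemma}
\begin{proof}
For two fields on the same space, $(W+W')^j=\overline{W^j+W'^j}$ and $(W\cap W')^j\subset W^j\cap W'^j$. So $c$ is submodular, by \eqref{modular}. The operation $W\mapsto W\cap W_u$ is monotone and preserves intersections, so $\dim(W\cap W_u)$ is supermodular. Therefore
$$\Phi(W+W')+\Phi(W\cap W')\ge\Phi(W)+\Phi(W').$$

Let $\Phi^*<\infty$ be the supremum over all fields. Let $\alpha(\epsilon)$ be the supremum of $\E\dim W$ over fields with $\Phi(W)\ge\Phi^*-\epsilon$, and let $\alpha=\lim_{\epsilon\to0}\alpha(\epsilon)$. Choose such a $W$ with $\E\dim W\ge\alpha-\epsilon$, and let $W'$ be an independent copy, defined on the product space. Then $\Phi(W+W')\ge\Phi^*-2\epsilon$. Hence
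$$\Prob(W'\not\subset W)\le\E\dim(W+W')-\E\dim W\le\alpha(2\epsilon)-\alpha+\epsilon.$$
By symmetry $\Prob(W=W')\to1$ as $\epsilon\to0$. So there are subspaces $W_0$, depending on $\epsilon$, with $\Prob(W\ne W_0)\to0$. Comparing $W$ and $W_0$ with $W+W_0$ by \eqref{lip} shows $\Phi(W)-\Phi(W_0)\to0$.
\end{proof}

\begin{lemma}\label{cycles}
Suppose $\Phi\le0$ on constant fields. Let $O\subset H\backslash G$ be a nonempty family of $w$-cycles, and let $D$ be the set of points it visits. Then
$$\Omega\,|O|\le g(D)+s\,\kappa(D).$$
\end{lemma}
\begin{proof}
Let $d=|O|$ and $\Xi=\{\gamma\langle w\rangle:H\gamma\in O\}$. This set of lines is $H$-invariant, and $|\gamma\Xi\cap\Lambda_1|$ is the number of visits to $H\gamma^{-1}$. Let $\omega\subset G/H$ contain each coset independently with probability $p$. Define the field
$$W(\omega)=\sum_{\gamma H\in\omega}\mathcal K(\gamma\Xi\cap\Lambda_1).$$
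Only $|D|$ cosets can contribute, and two of them are chosen with probability $O(p^2)$. Thus, as $p\to0$,
$$\E\dim W=p(dL-|D|)+O(p^2).$$
The sets $\gamma\Xi\cap\Lambda_1\cap\Lambda_u$ have total size $d\,\nu(u)$. Such a set is nonempty only if the path from $H\gamma^{-1}$ labeled $u$ lies in $D$. Hence
$$\sum_u\mu(u)\,\E\dim(W\cap W_u)\ge p(d\,\Omega-g(D))-O(p^2).$$

Next put $B_\gamma=\gamma\Xi\cap\Lambda^j$. Each line lies in $\gamma\Xi$ for exactly $d$ cosets $\gamma H$, so $\bigsqcup_{\gamma H}B_\gamma$ is a free $A_j$-set with $dL_j$ orbits. The space $W^j$ lies in the closure of the image of $\bigoplus_{\gamma H\in\omega}\overline{\mathcal K(B_\gamma)}$ under summation. The projection onto $\overline{\mathcal K(B_\gamma)}$ has diagonal entries $1-1/|B_\gamma|$, and the stabilizer of $\gamma H$ in $A_j$ acts freely on $B_\gamma$ with finitely many orbits. So \eqref{rank} gives
$$\dim_{A_j}W^j\le p\Big(dL_j-\sum_{\text{orbits }xA_j\text{ meeting }D}\frac1{|\mathrm{Stab}_{A_j}(x)|}\Big).$$
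Therefore $c(W)\le p\,\kappa(D)+O(p^2)$. By Lemma \ref{derand}, $\Phi(W)\le0$. Divide by $p$ and let $p\to0$.
\end{proof}

\section{Subspaces of small cost}\label{sec5}
\begin{prop}\label{const}
With high probability, $\Phi\le0$ on constant fields.
\end{prop}

The definition of $c(W)$ makes sense for every subspace $W\subset\C^{\Z/L}$. Let $V=\C^{\Z/L}/W$, and let $v_i\in V$ be the image of the $i$-th basis vector. For a letter $y$, let $I_y$ be the set of positions from which $y$ can be read, and let $U_y$ be the span of the $v_i$ with $i\in I_y$. For $I\subset S$ put $U_I=\sum_{y\in I}U_y$. Define
$$\beta(W)=\sum_{y\in S}\dim U_y-2\dim V.$$
Some of the $v_i$ form a basis of $V$, and each $v_i$ lies in $U_h$ for two directions $h$. So $\sum_h\dim U_h\ge2\dim V$, and in particular $\beta(W)\ge0$.

\begin{lemma}\label{costbeta}
For every $W$ we have $2c(W)\ge\epsilon_0\beta(W)$, where $\epsilon_0=1/(|S|^2+|S|)$.
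\end{lemma}
\begin{proof}
Let $M_j\subset\ell^2(\Lambda^j)$ be the annihilator of $W^j$. Then
\begin{equation}\label{dual}
c(W)=(n-1)\dim V-\sum_j\dim_{A_j}M_j.
\end{equation}
An element $f\in M_j$ gives functionals $f_a\in V^*$ for $a\in A_j$, by $f_a(v_i)=f(ap_i^{-1}\langle w\rangle)$. If $y_i\in S_j$ then $f_a(v_{i-1})=f_{ay_i}(v_i)$. So for $y\in S_j$, if $f_{ay}=0$ then $f_a$ vanishes on $U_y$.

Take an invariant random coloring of $A_j$ by finitely many integers. Let $I(a)$ be the set of $y\in S_j$ for which $ay$ has a smaller color than $a$. Send $f$ to the family of orthogonal projections of the $f_a$ onto the annihilators of the $U_{I(a)}$. This map is injective, by induction on the color. By \eqref{rank},
$$\dim_{A_j}M_j\le\dim V-\E\dim U_{I(1)}.$$

For a free factor $\langle a\rangle$, color by residues modulo a large integer, with random shift and sign. In the limit, $2\,\E\dim U_{I(1)}=\dim U_a+\dim U_{a^{-1}}$.

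For any other factor, with direction $h=S_j$, use independent uniform colors from a large set. In the limit, $I=I(1)$ has the same law as $h\setminus I$, and each singleton has probability at least $\epsilon_0$. Hence
$$2\,\E\dim U_I=\dim U_h+\E\dim(U_I\cap U_{h\setminus I})\ge\dim U_h+\epsilon_0\Big(\sum_{y\in h}\dim U_y-\dim U_h\Big).$$
Here we used that the kernel of $\bigoplus_{y\in h}U_y\to U_h$ embeds in $\bigoplus_{y\in h}(U_y\cap U_{h\setminus\{y\}})$. Substituting in \eqref{dual},
$$2c(W)\ge(1-\epsilon_0)\Big(\sum_h\dim U_h-2\dim V\Big)+\epsilon_0\beta(W)\ge\epsilon_0\beta(W).\qedhere$$
\end{proof}

Let $\sigma_y$ be the operator on $\C^{\Z/L}$ that moves each basis vector in $I_y$ one step along the letter $y$, and kills the other basis vectors. Call $W$ \emph{saturated} if $\sigma_y(W\cap\C^{I_y})\subset W$ for all $y$. Then $\sigma_y$ induces an isomorphism $T_y\colon U_y\to U_{y^{-1}}$, with inverse $T_{y^{-1}}$. We say $v\in V$ \emph{reads} a word if the corresponding composition of these partial maps is defined at $v$.

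\begin{lemma}\label{positive}
If $0\ne W\subset\mathcal K(\Lambda_1)$ is saturated, then $c(W)\ge\epsilon_0/2$.
\end{lemma}
\begin{proof}
By Lemma \ref{costbeta} it suffices to exclude $\beta(W)=0$, that is,
$$\sum_y\dim(W\cap\C^{I_y})=2\dim W.$$
For a total order on positions, let $E$ be the set of leading positions of nonzero vectors of $W$. Then $|E|=\dim W$ and $\dim(W\cap\C^{I_y})\le|E\cap I_y|$. Each position lies in two sets $I_y$, so $\beta(W)=0$ forces equality for all $y$ and all orders. Putting $I_y$ at the top of the order shows that the projection of $W$ to $\C^{I_y}$ equals $W\cap\C^{I_y}$. So $\sigma_yW\subset W$ for every $y$.

Take a nonzero vector of $W$, and apply the operators $\sigma_y$ for the $R$ letters that follow a position in its support. By (P1) the result has exactly one nonzero coordinate. This contradicts $W\subset\mathcal K(\Lambda_1)$.
\end{proof}

\begin{lemma}\label{forbid}
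There is a bounded $M\ge3$ with the following property. If $W$ is saturated and $c(W)<\kappa$, then for each direction $h$, no nonzero vector reads all reduced words of length $M$ starting in $h$.
\end{lemma}
\begin{proof}
Call $V_0\subset V$ \emph{full} if $V_0\subset U_y$ and $T_yV_0=V_0$ for all $y$. Suppose $V_0$ is full, and let $W'\supset W$ be its preimage. For $f\in M_j$, the restriction $f_1|_{V_0}$ determines every $f_a|_{V_0}$. So the annihilator of $W'^j$ has complex codimension at most $\dim V_0$ in $M_j$, and their von Neumann dimensions differ by at most $\dim V_0/|A_j|$. By \eqref{dual} and Lemma \ref{costbeta},
$$c(W)\ge c(W')+\kappa\dim V_0\ge\kappa\dim V_0.$$
Hence $V_0=0$.

By Lemma \ref{costbeta}, $\beta(W)$ is bounded. Let $X$ be the intersection of the spaces $U_y$ for three distinct letters. Dividing $V$ by $X$ lowers $\beta$ by at least $\dim X$, so $\dim X\le\beta(W)$.

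Let $F_h^\ell$ be the space of vectors that read all reduced words of length $\ell$ starting in $h$. One or two of the maps $T_y$ carry $F_h^3$ into such an intersection $X$, so $\dim F_h^3\le\beta(W)$. The tuple $(F_h^\ell)_h$ decreases with $\ell$, and each term determines the next by a fixed rule. It is therefore constant from a bounded $\ell=M$ on. Its limit $(F_h)$ satisfies
$$T_yF_h\subset F_{h'}\qquad(y\in h,\ h'\ne h^{-1}).$$

If $N=2$, each $T_y$ exchanges the two spaces $F_h$, so their sum is full. If $N\ge3$, take $h$ with $\dim F_h$ maximal. Then the $F_{h'}$ with $h'\ne h^{-1}$ are equal and of maximal dimension. Repeating this with a direction other than $h^{\pm1}$ shows that all the spaces are equal, and hence full. In both cases every $F_h$ is zero.
\end{proof}

\begin{lemma}\label{small}
With high probability, every saturated $W\subset\mathcal K(\Lambda_1)$ with $c(W)<\kappa$ has $\dim W\le\sqrt L$.
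\end{lemma}
\begin{proof}
Suppose $W$ is a counterexample. We extract from it $O(R)$ complex numbers that repeatedly rule out a continuation of $w$, and then show that such numbers are unlikely to exist. Note that $v_i\ne0$ for all $i$, because $W\subset\mathcal K(\Lambda_1)$.

\emph{Exposure.} Follow $v_0,v_1,\dots,v_L=v_0$. Let $V^i$ be the span of $v_0,\dots,v_i$. Let $U_y^i$ be spanned by the $v_{j-1}$ with $y_j=y$ and the $v_j$ with $y_j=y^{-1}$, for $1\le j\le i$. Step $i$ is \emph{forced} if $v_{i-1}\in U^{i-1}_{y_i}$; such a step changes none of these spaces. It is \emph{fresh} if $v_i\notin V^{i-1}$. Otherwise it is a \emph{coincidence}.

The quantity $\sum_y\dim U_y^i-2\dim V^i$ starts at $-2$ and ends at $\beta(W)$. It increases at coincidences and is otherwise unchanged. So the number of coincidences is bounded. Neither the first step nor a step after a fresh one is forced, and $\dim W+1$ steps are not fresh. Hence some step $i$ is followed by at least $\sqrt L/C$ consecutive forced steps. Fix this $i$, and restrict each $T_y$ to $U_y^i$.

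Let $J$ consist of $0$ and the indices $j\le i$ of fresh steps. It is a union of boundedly many intervals, and $(v_j)_{j\in J}$ is a basis, which identifies $V^i$ with $\C^J$. For a reduced word $u$, let $J_u$ be the set of positions from which $u$ can be read without leaving the interval of $J$. Let $U^i_u$ be the space of vectors that read $u$ under the restricted maps. Let $\tau_y$ be the operator on $\C^J$ that moves the basis vectors in $J_y$ along $y$ and kills the others.

Then $\C^{J_y}\subset U^i_y$ has bounded codimension, and $T_y=\tau_y$ on $\C^{J_y}$. So there is a bounded set $\Pi_0\subset J$ such that, for all $y$, a vector of $U_y^i$ vanishing on $\Pi_0$ lies in $\C^{J_y}$. If $|u|=M$, a vector of $U_u^i$ vanishing within distance $M$ of $\Pi_0$ therefore lies in $\C^{J_u}$. Hence $\C^{J_u}\subset U^i_u$ also has bounded codimension.

Let $\mathcal U_h$ be the set of reduced words of length $M$ starting in $h$.

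\begin{claim}\label{pivot}
There is a bounded set $\Pi$ with $\Pi_0\subset\Pi\subset J$ such that $\bigcap_{u\in\mathcal U_h}(U_u^i|_\Pi)=0$ for every $h$.
\end{claim}
\begin{proof}
For fixed $h$, the sets $J_u$ with $u\in\mathcal U_h$ are disjoint. With the remaining positions they partition $J$. For each nonempty part $B$, the space $Y_B=\sum_{u:J_u\ne B}U_u^i|_B$ has bounded dimension. Choose a bounded set $\Pi\supset\Pi_0$ such that restriction to $\Pi\cap B$ is injective on $Y_B$, for all $h$ and $B$.

Suppose vectors $\xi_u\in U^i_u$, for $u\in\mathcal U_h$, have a common restriction $\varphi$ to $\Pi$. On each part $B$, the $\xi_u$ with $J_u\ne B$ agree, and there is at least one of these since $|\mathcal U_h|\ge2$. Let $\xi$ take their common value on each part. Then $\xi-\xi_u\in\C^{J_u}$, so $\xi$ reads every $u\in\mathcal U_h$. By Lemma \ref{forbid}, $\xi=0$. Thus $\varphi=\xi|_\Pi=0$.
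\end{proof}

\emph{Prediction.} The map $T_y-\tau_y$ kills the vectors of $U_y^i$ that vanish on $\Pi$. So there are $z_{y,\pi}\in\C^J$ with
$$T_yv=\tau_yv+\sum_{\pi\in\Pi}v(\pi)z_{y,\pi}\qquad(v\in U^i_y).$$
Put $\varphi_t=v_t|_\Pi$. For $t\ge i+R$ in the forced run, (P1) gives $\tau_{y_t}\cdots\tau_{y_{t-R+1}}=0$. Iterating the last formula $R$ times, we get
\begin{equation}\label{rec}
v_t=\sum_{r=1}^R\sum_{\pi\in\Pi}\varphi_{t-r}(\pi)\,\tau_{y_t}\cdots\tau_{y_{t-r+2}}\,z_{y_{t-r+1},\pi},
\end{equation}
where the product is empty for $r=1$. As $v_t\ne0$, the vectors $\varphi_{t-R},\dots,\varphi_{t-1}$ are not all zero.

Let $\theta\in\C^\ell$, with $\ell\le CR$, list the following data:
\begin{itemize}
\item the vectors $\varphi_i,\dots,\varphi_{i+R-1}$;
\item the coordinates of the $z_{y,\pi}$ within distance $R$ of $\Pi$;
\item for each reduced $u$ of length $M$, an endomorphism $\Psi_u$ of $\C^\Pi$ with kernel $U_u^i|_\Pi$.
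\end{itemize}
Restricting \eqref{rec} to $\Pi$ computes $\varphi_t$ as a polynomial in $\theta$ of degree at most $L$. This polynomial depends only on $i,J,\Pi$ and $y_1,\dots,y_t$.

\emph{Counting.} There are at most $L^C$ choices of $(i,J,\Pi)$. Fix one, condition on $y_1,\dots,y_i$, and draw the subsequent letters under $\mu$, in blocks of length $R+M$. The recursion defines $\varphi_t(\theta)$ for every $\theta\in\C^\ell$. Say that $\theta$ \emph{survives} the block following time $t_0$ if
\begin{enumerate}
\item $\bigcap_{u\in\mathcal U_h}\ker\Psi_u=0$ for all $h$;
\item $\varphi_t\ne0$ for some $t\in[t_0,t_0+R)$;
\item $\Psi_{y_{t+1}\cdots y_{t+M}}\varphi_t=0$ for all $t\in[t_0,t_0+R)$.
\end{enumerate}
We have shown that a counterexample $W$ gives, for some $(i,J,\Pi)$, a $\theta$ that survives the first $b_0=\lfloor\sqrt L/(CR)\rfloor$ blocks.

Given the past, a fixed $\theta$ survives the next block with probability at most $1-\eta$, where $\eta=(N|S|)^{-M}$. Indeed, at the first $t\in[t_0,t_0+R)$ with $\varphi_t\ne0$, condition (1) provides an allowed continuation of length $M$ that violates (3).

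Conditions (1) and (2) are Zariski open, and (3) is given by equations of degree at most $L+1$. We claim that for any past and any irreducible variety $Y\subset\C^\ell$ of dimension $e$, the probability that some $\theta\in Y$ survives the next $b$ blocks is at most
\begin{equation}\label{bezout}
\deg Y\cdot\sum_{j\le e}\binom bj(L+1)^j(1-\eta)^{b-j}.
\end{equation}
This is clear for $b=0$. For $b>0$, consider the outcomes of the next block for which a nonempty open subset of $Y$ survives. There are finitely many, so one point of $Y$ survives them all, and their total probability is at most $1-\eta$. For every other outcome, the survivors in $Y$, if any, lie on a hypersurface of degree at most $L+1$ not containing $Y$. By B\'ezout's inequality they lie on varieties of dimension $e-1$ and total degree at most $(L+1)\deg Y$. Induction and Pascal's identity give \eqref{bezout}.

For $Y=\C^\ell$ and $b=b_0$, the bound is at most $\exp(CR\log L-\sqrt L/(CR))$. This tends to zero even after multiplication by $L^C$.
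\end{proof}

\begin{proof}[Proof of Proposition \ref{const}]
Let $0\ne W\subset\mathcal K(\Lambda_1)$. Suppose $\xi\in W\cap\C^{I_y}$ with $y\in S_j$ and $\sigma_y\xi\notin W$, and add $\sigma_y\xi$ to $W$. As a function on lines, $\sigma_y\xi$ is the translate $y^{-1}\xi$. So $W^j$ is unchanged, and by \eqref{lip} each of the other $n-1$ von Neumann dimensions grows by at most one. Hence $c$ does not increase and $\Phi$ does not decrease. We may therefore assume that $W$ is saturated.

If $c(W)\ge\kappa$, we use $W\cap W_u\subset\mathcal K(\Lambda_1\cap\Lambda_u)$. The latter space has dimension $\nu(u)-1$ by (P2), so $\Phi(W)\le\Omega-1-s\kappa=0$. If $c(W)<\kappa$, Lemmas \ref{positive} and \ref{small} give $\Phi(W)\le\sqrt L-s\epsilon_0/2<0$.
\end{proof}

\section{Proofs of the main results}\label{sec6}
\begin{proof}[Proof of Theorem \ref{main}]
Assume (P1), (P2) and the conclusion of Proposition \ref{const} for each word. We may assume $\kappa(H)<\infty$. Let $D_i$ be the set visited by $O_i$, and let $D=\bigcup D_i$.

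Suppose $D$ contains a reduced path of length $R$ consisting of thin points. Every visit to its initial point must follow this path, forwards or backwards. There are two such visits, contradicting (P1). So Lemma \ref{paths} and \eqref{mono} give $g(D)\le\kappa(H)/\kappa$, strictly if $H$ has infinite index. This proves the assertion for empty $O_i$. For nonempty $O_i$, Lemma \ref{cycles} applied to $w_i$ gives
$$\Omega\,|O_i|\le g(D_i)+s\,\kappa(D_i)\le g(D)+(\Omega-1)\frac{\kappa(H)}\kappa\le\Omega\,\frac{\kappa(H)}\kappa.$$
The last inequality is strict if $H$ has infinite index.
\end{proof}

\begin{proof}[Proof of Corollary \ref{indic}]
By (P1), each relator has at least $L/(R+1)$ syllables and each piece has at most $R+2$. So the relators satisfy $C'(1/6)$ over the free product, and the factors embed in $Q$ \cite[Section V.9]{LS}.

A \emph{model} of $K$ is a finitely generated $H\le G$ mapping onto $K$, together with a finite set $\mathcal C\subset H$ of conjugates of the $w_i$, such that $H/\langle\!\langle\mathcal C\rangle\!\rangle_H\to K$ is an isomorphism on abelianizations. Models exist. Lift a finite generating set of $K$ to $G$, and choose finitely many relations of $K$ that define its abelianization. Write each as a product of conjugates of the $w_i^{\pm1}$, and let $H$ be generated by the lifts and these conjugates.

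Take a model with $|\mathcal C|$ minimal. Each $\gamma w_i\gamma^{-1}\in\mathcal C$ gives a fixed point $H\gamma$ of $w_i$. By minimality, this defines families $O_i$ with $\sum|O_i|=|\mathcal C|$.

Suppose some point is visited exactly once. Realize $G$ by a base point carrying a loop for each free factor, and an edge to a $K(A_j,1)$ for each other factor. In the cover corresponding to $H$, the loops representing $\mathcal C$ cross some edge exactly once in total. So $H=H'*\langle c\rangle$ with $c\in\mathcal C$, and the other elements of $\mathcal C$ are conjugate into $H'$. This gives a smaller model, a contradiction. Thus, if $\mathcal C\ne\emptyset$, Theorem \ref{main} gives
\begin{equation}\label{relcount}
|\mathcal C|\le m\,\kappa(H)/\kappa\le\kappa(H),
\end{equation}
with $|\mathcal C|<\kappa(H)$ if $K$ has infinite index.

Write $H=F_r*H_1*\cdots*H_t$. Each $H_i$ is nontrivial, finitely generated, and embeds in the intersection of $K$ with a conjugate of a factor. So it maps onto $\Z$, and $b_1(H)\ge r+t=\kappa(H)+1$. Therefore
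$$b_1(K)\ge\kappa(H)+1-|\mathcal C|.$$
If $\mathcal C\ne\emptyset$, the corollary follows from \eqref{relcount}. If $\mathcal C=\emptyset$, then $b_1(K)\ge r+t\ge1$, and $r+t=1$ only if $K$ is cyclic or conjugate into a factor.
\end{proof}

\begin{proof}[Proof of Corollary \ref{defone}]
Take $G=F_n$ with all factors free, so that $m=\kappa=n-1$. Let $K\le Q$ be finitely presented, noncyclic and of infinite index. Repeat the previous proof with a full set of relations of $K$, requiring that $H/\langle\!\langle\mathcal C\rangle\!\rangle_H\to K$ be an isomorphism. Now $H$ is free, so $K$ has a presentation of deficiency $\kappa(H)+1-|\mathcal C|\ge2$.

Finally let $F_r\rtimes_\phi\Z$ have finite index in $Q$. Suppose a positive power of $\phi$ preserves the conjugacy class of a nontrivial proper free factor $F'$. Then $Q$ contains a finitely presented noncyclic subgroup $F'\rtimes\Z$ of infinite index, which must have deficiency at least $2$. In such a group the kernel of any surjection to $\Z$ has infinite-dimensional first rational homology, since its Alexander module has positive rank. But $F'$ is finitely generated, a contradiction.
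\end{proof}

\end{document}
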